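\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Sharp bounds for the outmost point of uniformly-rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a non-circular vortex patch of area $\pi$ rotating with angular velocity $\Omega$, and let $R$ be the distance from the center of rotation to its outmost point. Park proved that $R\gtrsim\Omega^{-1/2}$ if $D$ is simply-connected and $\Omega$ is small. We show that in this situation $\frac12<\sqrt{\Omega}\,R<1$. For star-shaped patches we prove the same bounds for every $\Omega$, and Kirchhoff's ellipses show that both constants are then optimal. For patches without holes that may be disconnected, the optimal bounds are $\frac{1}{\sqrt8}<\sqrt{\Omega}\,R<1$. We also show that a slowly rotating simply-connected patch is, up to a constant factor, as thin as the ellipse with the same angular velocity. No boundary regularity is assumed.
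\end{abstract}

\section{Introduction}
The vorticity $\omega$ of an ideal incompressible fluid in the plane obeys the Euler equation
\begin{align}\label{Euler}
\partial_t\omega+\vec u\cdot\nabla\omega=0,\qquad \vec u=\nabla^\perp(\omega*\mathcal N),\qquad \mathcal N(x):=\frac1{2\pi}\log|x|,
\end{align}
where $\nabla^\perp:=(-\partial_{x_2},\partial_{x_1})$. A bounded open set $D$ is a uniformly-rotating patch with angular velocity $\Omega$ if the characteristic function of $e^{i\Omega t}D$ is a weak solution of \eqref{Euler}.

The classical non-radial examples are Kirchhoff's ellipses: the ellipse with semi-axes $a,b$ rotates with $\Omega=\frac{ab}{(a+b)^2}$. Other simply-connected examples bifurcate from the disk \cite{Burbea,HMV} and from ellipses \cite{CCG,HM16}. The branches that start at the disk were continued globally, within the class of star-shaped patches, by Hassainia--Masmoudi--Wheeler \cite{HMW}, and patches with corners were recently constructed by Huang--Tong--Zheng \cite{HTZ}. There are also doubly-connected patches \cite{HHMV} and co-rotating pairs \cite{HM17}. We refer to the monograph \cite{Hbook} for a wider account.

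In the direction of rigidity, the works of Fraenkel \cite{Fraenkel}, Hmidi \cite{Hmidi} and G\'omez-Serrano--Park--Shi--Yao \cite{GPSY} show that a non-radial patch with regular boundary must have $0<\Omega<\frac12$. Inside this interval, Y.~Huang \cite{Huang} proved that a simply-connected patch which is close in measure to the unit disk and has $\Omega$ close to $\frac14$ is a disk or an ellipse. The work closest to ours is that of Park \cite[Theorem 1.1]{Park}. He found constants $\Omega_0,\kappa_0>0$ such that every non-circular simply-connected $C^2$ patch of area $\pi$ with $0<\Omega<\Omega_0$ satisfies
\begin{align}\label{park}
\sup_{x\in\partial D}|x|>\kappa_0\,\Omega^{-\frac12}.
\end{align}
The exponent is optimal. The constants come from a stability estimate for the Saint-Venant inequality and are not explicit.

\subsection{Main results}
Our aim is to find the right constant in \eqref{park}, to remove the smallness of $\Omega$, and to prove a matching upper bound. Throughout the paper $0<\Omega<\frac12$, and $D\subset\R^2$ is a nonempty bounded open set with no regularity assumption. We call $(D,\Omega)$ a solution if
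\begin{align}\label{eq}
\Psi:=1_D*\mathcal N-\frac\Omega2|x|^2\quad\text{is constant on the boundary of each connected component of }D.
\end{align}
For connected $D$ this is the equation studied in \cite{Park}. For a smooth patch without holes, \eqref{eq} is equivalent to uniform rotation. If a component has holes, then \eqref{eq} requires in addition that $\Psi$ take the same value on all of its boundary curves. We write $B$ for the unit disk centered at the origin, and
\begin{align*}
R:=\sup_{x\in\partial D}|x|.
\end{align*}

\subsubsection{Arbitrary angular velocity}
The first theorem applies to every solution.

\begin{theorem}\label{thm:general}
Let $(D,\Omega)$ be a solution to \eqref{eq} with $|D|=\pi$ and $D\ne B$. Then
\begin{align*}
\frac1{\sqrt8}\,\Omega^{-\frac12}<\frac{\diam D}2\le R<\Omega^{-\frac12}.
\end{align*}
\end{theorem}

The lower bound for $R$ carries information only if $\Omega\le\frac18$. For simply-connected patches we obtain bounds that separate $D$ from the disk for all $\Omega<\frac14$, that is, up to the point where the ellipses bifurcate.

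\begin{theorem}\label{thm:simply}
Let $(D,\Omega)$ be a solution to \eqref{eq} with $|D|=\pi$ and $D\neq B$. If $D$ is simply-connected, then
\begin{align}\label{simply}
R^2\ge\frac1{8\Omega}+\frac12.
\end{align}
If $D$ is star-shaped with respect to the origin, then
\begin{align}\label{sharp}
\frac12\,\Omega^{-\frac12}<R<\Omega^{-\frac12}.
\end{align}
\end{theorem}

\begin{rem}
An ellipse with semi-axes $a>b$ and $ab=1$ has $\sqrt\Omega R=\frac a{a+b}$, which takes every value in $(\frac12,1)$. Thus both constants in \eqref{sharp} are optimal, and so is the upper constant in Theorem~\ref{thm:general}. The lower constant in Theorem~\ref{thm:general} is optimal too. Indeed, two point vortices of circulation $\frac\pi2$ at $(\pm R,0)$ rotate with $\Omega=\frac1{8R^2}$, so $\Omega R^2\to\frac18$ along the pairs of patches in \cite{HM17} that desingularize them. Finally, some restriction on holes is necessary, since non-radial patches bifurcate from any fixed annulus at a sequence of angular velocities tending to $0$ \cite{HHMV}.
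\end{rem}

\subsubsection{Small angular velocity}
In the regime of \eqref{park}, the bounds \eqref{sharp} need no assumption on the shape other than connectedness. In particular, Park's theorem holds with $\kappa_0=\frac12$.

\begin{theorem}\label{thm:small}
There exists $\Omega_0>0$ such that if $(D,\Omega)$ is a solution to \eqref{eq} with $D$ connected, $|D|=\pi$ and $\Omega<\Omega_0$, then either $D=B$ or \eqref{sharp} holds.
\end{theorem}

\begin{rem}\label{rem:annulus}
Neither constant in Theorem~\ref{thm:small} can be improved, however small $\Omega_0$ is. For the upper one, take thin ellipses. For the lower one, the annulus $\{r^2<|x|^2<r^2+1\}$ solves \eqref{eq} with $\Omega=\frac12-\frac{r^2}2\log(1+r^{-2})=\frac1{4r^2}+O(r^{-4})$, so that $\sqrt\Omega R\to\frac12$ as $r\to\infty$.
\end{rem}

The proof rests on the following estimates. The ellipses show that each of them has the optimal order.

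\begin{theorem}\label{thm:thin}
There exists $C>0$ such that every solution to \eqref{eq} with $D$ connected, $|D|=\pi$ and $D\ne B$ satisfies, for all $x_0\in\R^2$ and $r>0$,
\begin{align*}
\|\nabla(1_D*\mathcal N)\|_{L^\infty(\R^2)}\le C\Omega^{\frac12},\qquad |D\cap B_r(x_0)|\le C\Omega^{\frac12}r,\qquad \frac\pi{4\Omega}-C\le\int_D|x|^2dx<\frac\pi{4\Omega}.
\end{align*}
In particular $R^2\ge\frac1{4\Omega}-C$, for all $\Omega$.
\end{theorem}

\begin{rem}
We expect \eqref{sharp} to hold for all simply-connected patches and all $\Omega$, but we have not proved this. For patches with regular boundary the lower bound is trivial when $\Omega\ge\frac14$, and it follows from the theorem of Y.~Huang quoted above when $\Omega$ is close to $\frac14$. What remains is the lower bound for patches that are not star-shaped, with $\Omega$ in a compact subinterval of $(0,\frac14)$. Also, the annuli of Remark~\ref{rem:annulus} are not simply-connected, and we do not know whether simply-connected patches can have $\sqrt\Omega R\to\frac12$ as $\Omega\to0$.
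\end{rem}

\paragraph{Idea of the proof}
As in \cite{GPSY,Park}, we test the equation against vector fields. For the upper bound, a one-dimensional field shows that the Stieltjes transform of a marginal of $1_D$ satisfies, as an inequality, the quadratic equation of the semicircle law. The lower bound in Theorem~\ref{thm:general} comes from moving planes, which were used for $\Omega\le0$ in \cite{Fraenkel,Hmidi}. For $\Omega>0$ the centrifugal term has the wrong sign, and we compensate for it using the fact that the center of mass is at the origin.

For Theorem~\ref{thm:simply} we start from the identity of \cite{GPSY} that expresses $\Omega$ through the second moment and the torsional rigidity of $D$. The torsional rigidity is a multiple of the sum of the fourth powers of the singular values of a Hankel matrix built from the Riemann map. This formula appears in H.~Wang \cite[Proposition 14.1]{Wang}; see \cite{BFL,OR} for related operator bounds. We express the other moments in the same basis and reduce the theorem to elementary inequalities.

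For Theorem~\ref{thm:thin} we write the square of the complex velocity as a bounded function plus a singular integral. This is an analogue of the quadratic identity for critical measures \cite{MR}. If Theorem~\ref{thm:small} failed, then $D$ would be a thin layer along a circle. We blow up at a suitable point and show that the limit is symmetric about a line, by a monotonicity familiar from continuous Steiner symmetrization \cite{CHVY,GPSY}. The connectedness of $D$ then gives a contradiction.

\paragraph{Notations.}
We identify $\R^2$ with $\C$, and $\partial,\bar\partial$ are the Wirtinger derivatives. The disk with center $a$ and radius $r$ is $B_r(a)$, and $B_r:=B_r(0)$. Averages are denoted by $\fint$. We write $X\lesssim Y$ if $X\le CY$ for a universal constant $C$.

\section{Quantitative estimates for arbitrary $\Omega$}
In this section we prove Theorem~\ref{thm:general}. Equation \eqref{eq} is invariant under dilations, and \emph{in the rest of the paper we rescale $D$ so that $\sup_D|x|=1$}. We set
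\begin{align*}
A:=\frac{|D|}\pi\in(0,1],\qquad \beta:=\frac\Omega A,\qquad d\mu:=\frac{1_D}{\pi A}dx.
\end{align*}
Thus $\mu$ is a probability measure. In terms of the original patch of area $\pi$,
\begin{align}\label{dictionary}
A=R^{-2},\qquad \beta=\Omega R^2.
\end{align}
Instead of $\Psi$ we use the function $v:=-\frac2A\Psi-c\in C^1(\R^2)$, that is,
\begin{align}\label{defv}
v(x)=\int\log\frac1{|x-y|}d\mu(y)+\beta|x|^2-c,\qquad -\Delta v=2\pi\mu-4\beta=\frac2A(1_D-2\Omega).
\end{align}
When $D$ is connected, we choose the constant $c$ so that $v=0$ on $\partial D$. In general, we put $\varphi:=v-v|_{\partial D'}$ on each component $D'$ of $D$, and $\varphi:=0$ outside $D$. Since $\Omega<\frac12$, the maximum principle gives $\varphi>0$ in $D$. Moreover $\varphi$ is Lipschitz in $\R^2$, and $\nabla\varphi=1_D\nabla v$ almost everywhere.

\begin{lemma}\label{lem:variation}
For every vector field $\xi$ that is smooth near $\overline B$,
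\begin{align}\label{variation}
\frac12\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}d\mu(x)d\mu(y)=2\beta\int\xi\cdot x\,d\mu+\int\varphi\,\nabla\cdot\xi\,d\mu.
\end{align}
In particular, in complex notation,
\begin{align}\label{moments}
\int z\,d\mu=0,\qquad 4\beta\int|z|^2d\mu+4\int\varphi\,d\mu=1,\qquad 2\beta\int z|z|^2d\mu+4\int z\varphi\,d\mu=0.
\end{align}
\end{lemma}

\begin{proof}
We have $\int_D\xi\cdot\nabla v\,dx=\int\xi\cdot\nabla\varphi\,dx=-\int\varphi\,\nabla\cdot\xi\,dx$. Inserting \eqref{defv} and symmetrizing the double integral gives \eqref{variation}. For \eqref{moments}, take $\xi=a$, $\xi=z$ and $\xi=az^2$ with $a\in\C$. In the last case the integrand on the left is $\re(a(z+w))$, whose integral vanishes by the first identity.
\end{proof}

The second identity in \eqref{moments} is the one from \cite{GPSY}. The first one implies $\diam D\ge1$. We now prove the upper bound.

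\begin{lemma}\label{lem:upper}
Every solution satisfies $\beta<1$.
\end{lemma}

\begin{proof}
After a rotation, $e_1:=(1,0)\in\partial D$. For $t\ge1$ let $F(t):=\int\frac{d\mu(x)}{t-x_1}$. For $t>1$ we use \eqref{variation} with $\xi(x)=\frac{e_1}{t-x_1}$. Since $\nabla\cdot\xi>0$ and
\begin{align*}
(\xi(x)-\xi(y))\cdot(x-y)=\frac{(x_1-y_1)^2}{(t-x_1)(t-y_1)}\le\frac{|x-y|^2}{(t-x_1)(t-y_1)},
\end{align*}
we obtain
\begin{align}\label{quadratic}
F(t)^2\ge4\beta\,(tF(t)-1).
\end{align}
Suppose that $\beta\ge1$. Then \eqref{quadratic} shows that $F(t)\ne2\sqrt\beta$ for all $t>1$. As $F$ is continuous on $(1,\infty)$ and vanishes at infinity, $F<2\sqrt\beta$ there. By monotone convergence, $F(1)\le2\sqrt\beta$.

If we start from $x\in D$ and move to the right, then $\varphi$ drops to zero within distance $1-x_1$. Hence there are points with $\partial_1v<0$ arbitrarily close to $e_1$, and $\partial_1v(e_1)\le0$. Therefore
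\begin{align*}
2\beta\le\int\frac{1-y_1}{|e_1-y|^2}d\mu(y)<F(1)\le2\sqrt\beta,
\end{align*}
which contradicts $\beta\ge1$.
\end{proof}

\begin{lemma}\label{lem:planes}
If $2\beta(\diam D)^2\le1$, then $D=B$.
\end{lemma}

\begin{proof}
Let $x^t:=(2t-x_1,x_2)$. Call $t\ge0$ admissible if $x^s\in D$ whenever $x\in D$ and $t\le s<x_1$. The value $t=1$ is admissible. The infimum $t_*$ of the admissible values is also admissible, because $D$ is open and $x^{t_*}=(x+2(s-t_*)e_1)^s$. We claim that $t_*=0$.

Suppose that $t_*>0$. For $t\ge t_*$ let $E:=\{y\in D:y_1<t,\ y^t\notin D\}$. The set $D\setminus E$ is symmetric about $\{y_1=t\}$, so \eqref{moments} gives
\begin{align}\label{excess}
\int_E(t-y_1)d\mu=\int(t-y_1)d\mu=t.
\end{align}
Write $v(x^t)-v(x)=(x_1-t)Q(x,t)$, where $Q(x,t):=-2\int_0^1\partial_1v(x+\theta(x^t-x))d\theta$ is continuous. If $x_1>t$ and $y\in E$, then
\begin{align*}
\log\frac{|x-y|}{|x^t-y|}\ge\frac12\Big(1-\frac{|x^t-y|^2}{|x-y|^2}\Big)=\frac{2(x_1-t)(t-y_1)}{|x-y|^2}.
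\end{align*}
The set $D\setminus E$ does not contribute to $v(x^t)-v(x)$, and $|x^t|^2-|x|^2=-4t(x_1-t)$. Thus, for $x\in\overline D$ with $x_1>t$,
\begin{align*}
Q(x,t)\ge2\int_E\frac{t-y_1}{|x-y|^2}d\mu(y)-4\beta t>\frac{2t}{(\diam D)^2}-4\beta t\ge0.
\end{align*}
Here we used \eqref{excess} and the fact that $|x-y|<\diam D$ for $y$ in the open set $D$. If $x_1=t$, then $Q=-2\partial_1v$, and the same chain holds with equality in the first step.

By compactness there is $\ep\in(0,t_*)$ such that $Q(x,s)>0$ whenever $x\in\overline D$ and $t_*-\ep\le s\le x_1$. Let $x$ belong to a component $D'$. On the segment $\{x^s:t_*-\ep\le s\le x_1\}$ we then have $v\ge v(x)>v|_{\partial D'}$, so the segment does not leave $D'$. Hence $t_*-\ep$ is admissible, a contradiction.

Thus $0$ is admissible, and the same holds in every direction. If $x\in D$ and $|y|\le|x|$, then reflecting in the bisector of $x$ and $y$ shows that $y\in D$. Therefore $D=B$.
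\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By the two lemmas, the rescaled patch satisfies $\beta<1$ and $2\beta(\diam D)^2>1$. In view of \eqref{dictionary}, this is the assertion.
\end{proof}

\section{Simply-connected rotating patches}
This section contains the proof of Theorem~\ref{thm:simply}. Let $p\in C(\overline D)$ be the torsion function, defined by $\Delta p=-2$ in $D$ and $p=0$ on $\partial D$. The next lemma does not use \eqref{eq}, and its proof is postponed to the appendix. One may think of it as a decomposition of $D$ into vortices with masses $\lambda_i$ and centers $z_i$.

\begin{lemma}\label{lem:spectral}
Let $D\subset B$ be a simply-connected domain of area $\pi A$. There are numbers $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\sum\lambda_i=1$, points $z_i\in\overline B$, and numbers $b_{ij}=b_{ji}\ge0$ with $b_{ii}=\lambda_i|z_i|^2$, such that
\begin{gather}
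\sum_i\lambda_iz_i=\int z\,d\mu,\qquad \tau:=\sum_i\lambda_i^2=\frac4A\int p\,d\mu,\qquad \sum_i\lambda_i^2z_i=\frac4A\int zp\,d\mu,\label{sp1}\\
X:=\sum_{i,j}b_{ij}=\int|z|^2d\mu-\frac{A\tau}2,\label{sp2}\\
\sum_ib_{ij}\le\lambda_j-A\lambda_j^2\quad\text{for all }j,\qquad\qquad (\lambda_1-\lambda_2)\sum_{j\ge2}b_{1j}\le A\lambda_1^2\lambda_2.\label{sp3}
\end{gather}
Furthermore, $X>0$ unless $D$ is a disk centered at the origin.
\end{lemma}

Now let $D\ne B$ be a simply-connected solution. Then $\varphi=\frac{1-2\Omega}Ap$ by \eqref{defv}. Since $\beta A=\Omega$, the identities \eqref{moments} become
\begin{align}\label{moments2}
\sum_i\lambda_iz_i=0,\qquad 4\beta X=\delta:=1-\tau,\qquad 2\beta\int z|z|^2d\mu=-(1-2\Omega)\sum_i\lambda_i^2z_i.
\end{align}
As $X>0$, we have $\delta>0$ and hence $\lambda_2>0$. We will use the abbreviations
\begin{align*}
\ep:=1-\lambda_1,\qquad \gamma:=1-2\ep,\qquad q:=\sum_{i\ge2}\lambda_i^2>0,\qquad k:=\ep^2-q=2\sum_{2\le i<j}\lambda_i\lambda_j.
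\end{align*}
Direct computation and the inequality $\tau\le\lambda_1$ give
\begin{align}\label{algebra}
\delta=2\ep\lambda_1+k,\qquad 1-2\delta=\gamma^2-2k,\qquad \delta-2q=2\ep\gamma+3k,\qquad \ep\le\delta.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:simply}]
\textbf{Step 1.} We prove \eqref{simply}. Let $\alpha:=1-A$. By \eqref{dictionary}, the claim is $4\beta(1+\alpha)\ge1$, which by \eqref{moments2} is
\begin{align}\label{goal}
X\le(1+\alpha)\delta.
\end{align}
Among subsets of $B$ with area $\pi A$, the outer annulus has the largest second moment, so $\int|z|^2d\mu\le1-\frac A2$. Thus \eqref{sp2} gives $X\le\alpha+\frac12(1-\alpha)\delta$. This implies \eqref{goal} if $\alpha(2-3\delta)\le\delta$, and in particular if $\delta\ge\frac12$. We may therefore assume that
\begin{align*}
\ep\le\delta<\frac12\qquad\text{and}\qquad\alpha>\frac\delta{2-3\delta}.
\end{align*}
From $\sum\lambda_iz_i=0$ and the Cauchy--Schwarz inequality we get $\lambda_1b_{11}\le\ep\sum_{i\ge2}b_{ii}$, so $b_{11}\le\sum_{i,j\ge2}b_{ij}$. By the symmetry of $b_{ij}$ and \eqref{sp3},
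\begin{align*}
X\le2\sum_{j\ge2}\sum_ib_{ij}\le2\ep-2(1-\alpha)q.
\end{align*}
Using \eqref{algebra}, we conclude that
\begin{align*}
(1+\alpha)\delta-X\ge\alpha(2\ep\gamma+3k)-k\ge\frac{2\big(\delta\ep\gamma-k(1-3\delta)\big)}{2-3\delta}\ge0,
\end{align*}
because $k\le\ep^2\le\delta\ep$, $\gamma>0$ and $1-3\delta\le\gamma$. This proves \eqref{goal}.

\textbf{Step 2.} Let $D$ be star-shaped. By Lemma~\ref{lem:upper} we only have to show that $\beta>\frac14$. Suppose that $\beta\le\frac14$, so that $X\ge\delta$ and $\Omega\le\frac14$. In this step we show that $\gamma>0$ and
\begin{align}\label{starkey}
A\lambda_1^2+2\lambda_1\gamma|z_1|\le\gamma^2.
\end{align}
Each ray from the origin meets $D$ in a segment $[0,\rho(\theta))$ with $\rho(\theta)\le1$. Hence
\begin{align*}
\int_D\big(2-4|x|^2+3x_1-5x_1|x|^2\big)dx=\int_0^{2\pi}\rho^2(1-\rho^2)(1+\rho\cos\theta)\,d\theta\ge0.
\end{align*}
The same holds in every direction. Since $\int z\,d\mu=0$, we obtain
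\begin{align*}
2\int|z|^2d\mu+\frac52\Big|\int z|z|^2d\mu\Big|\le1.
\end{align*}
We insert \eqref{sp2} and \eqref{moments2}, noting that $\frac{1-2\Omega}{2\beta}\ge1$, and find
\begin{align}\label{star2}
A\tau+2\Big|\sum_i\lambda_i^2z_i\Big|\le1-2\delta=\gamma^2-2k.
\end{align}
In particular $\ep\le\delta<\frac12$, so $\gamma>0$. Moreover $\lambda_1-\lambda_2\ge\gamma$, so
\begin{align*}
\Big|\sum_i\lambda_i^2z_i\Big|=\Big|\sum_i\lambda_i(\lambda_i-\lambda_2)z_i\Big|\ge\lambda_1\gamma|z_1|-\lambda_2\sum_{i\ge3}\lambda_i\ge\lambda_1\gamma|z_1|-\frac k2.
\end{align*}
Together with \eqref{star2} and $\tau\ge\lambda_1^2$, this gives \eqref{starkey}.

\textbf{Step 3.} By the second inequality in \eqref{sp3} and by \eqref{starkey},
\begin{align*}
\sum_{j\ge2}b_{1j}\le\frac{\ep A\lambda_1^2}\gamma\le\ep\gamma-2\ep\lambda_1|z_1|.
\end{align*}
Also $|z_1|\le\ep/\lambda_1\le2\ep$, so $b_{11}\le2\ep\lambda_1|z_1|$. Hence $\sum_jb_{1j}\le\ep\gamma$. The first inequality in \eqref{sp3} controls the other rows, and we arrive at
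\begin{align*}
X\le\ep\gamma+\ep-Aq=2\ep\lambda_1-Aq<\delta.
\end{align*}
This contradicts $X\ge\delta$.
\end{proof}

\section{Connected rotating patches with small $\Omega$}
In this section $D$ is connected, so $v=0$ on $\partial D$ and $\varphi=v1_D$. We prove Theorem~\ref{thm:thin} in the first subsection and Theorem~\ref{thm:small} in the second.

\subsection{Proof of Theorem~\ref{thm:thin}}
Let
\begin{align*}
g(z):=\int\frac{d\mu(w)}{z-w},\qquad W:=-2\partial v=g-2\beta\bar z,\qquad H(z):=4\beta^2\bar z^2-4\beta\int\frac{\bar z-\bar w}{z-w}d\mu(w).
\end{align*}
Then $|W|=|\nabla v|$, and $|H|\lesssim1$ in $B_4$ by Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:square}
For every disk $B_r(a)$,
\begin{align}\label{kolmogorov}
\fint_{B_r(a)}|W^2-H|^{\frac12}\lesssim\Big(\int\frac{v(w)\,d\mu(w)}{r^2+|w-a|^2}\Big)^{\frac12}.
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma:=\frac4{\pi A}\varphi$ be the density of $4v\,d\mu$. It is Lipschitz and compactly supported, and $2W\mu=-\partial\sigma$. Since $g\in W^{1,s}_{loc}$ for all $s<\infty$ and $\bar\partial g=\pi\mu$, we have
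\begin{align*}
\bar\partial(g^2)=2\pi g\mu=\pi(4\beta\bar z\mu-\partial\sigma).
\end{align*}
As $g$ vanishes at infinity, it follows that
\begin{align*}
g(z)^2=4\beta\int\frac{\bar w\,d\mu(w)}{z-w}+T\sigma(z),\qquad T\sigma(z):=\mathrm{p.v.}\int\frac{\sigma(w)}{(z-w)^2}\,dw,
\end{align*}
where $dw$ is the area measure. Expanding $W^2=(g-2\beta\bar z)^2$, we get $W^2-H=T\sigma$.

The Calder\'on--Zygmund operator $T$ is of weak type $(1,1)$ \cite[Chapter II]{Stein}, and so it satisfies Kolmogorov's inequality $\int_E|Tf|^{1/2}\lesssim|E|^{1/2}\|f\|_{L^1}^{1/2}$. We apply this to $f=\sigma1_{B_{2r}(a)}$ and $E=B_r(a)$. For $w\notin B_{2r}(a)$ and $z\in B_r(a)$ we use $|z-w|^{-2}\lesssim(r^2+|w-a|^2)^{-1}$.
\end{proof}

The next lemma is where connectedness first matters. It fails for co-rotating pairs.

\begin{lemma}\label{lem:thin}
For all $a\in\R^2$ and $r>0$,
\begin{align}\label{thin}
\max_{\overline D}v\lesssim A,\qquad \mu(B_r(a))\lesssim r,\qquad \fint_{B_r(a)}|W^2-H|^{\frac12}\lesssim\Big(\frac Ar\Big)^{\frac12},\qquad \sup_{B_2}|\nabla v|\lesssim1.
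\end{align}
\end{lemma}

\begin{proof}
Let $v_*:=\max_{\overline D}v=v(a_*)$ and $\rho:=\sqrt{Av_*}$.

\textbf{Step 1.} The function $\varphi+\frac1{2A}|x-a_*|^2$ is subharmonic in $D$ by \eqref{defv}. Since $\varphi\ge0$, it also satisfies the sub-mean value inequality at the points where $\varphi=0$. Hence it is subharmonic in $\R^2$, and
\begin{align*}
v_*\le\fint_{B_\rho(a_*)}\varphi+\frac{\rho^2}{4A}\le\mu(B_\rho(a_*))+\frac{v_*}4.
\end{align*}
Therefore
\begin{align}\label{blob}
\mu(B_\rho(a_*))\ge\tfrac34v_*,\qquad\text{and in particular}\qquad r_0:=\tfrac14v_*\le\tfrac13.
\end{align}

\textbf{Step 2.} Let $\Theta:=\sup\{\mu(B_r(a))/r:a\in\R^2,\ r\ge r_0\}<\infty$. For $r\ge r_0$, a sum over dyadic annuli bounds the integral on the right of \eqref{kolmogorov} by $Cv_*\Theta/r\le4C\Theta$. Thus
\begin{align}\label{meangrad}
\fint_{B_r(a)}|\nabla v|\lesssim1+\sqrt\Theta\qquad\text{for }|a|\le2,\ r_0\le r\le2.
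\end{align}
Testing \eqref{defv} with a cutoff function, we get for $|a|\le2$ and $r_0\le r\le1$ that
\begin{align*}
\mu(B_r(a))\lesssim r^2+r\fint_{B_{2r}(a)}|\nabla v|\lesssim r(1+\sqrt\Theta).
\end{align*}
If $r>1$ or $|a|>2$, then $\mu(B_r(a))\le r$ trivially. So $\Theta\lesssim1+\sqrt\Theta$, that is, $\Theta\lesssim1$.

\textbf{Step 3.} We show that $v_*\lesssim\rho$, which is the same as $v_*\lesssim A$. We may assume $\rho\le r_0/2$. By \eqref{meangrad} there is $r\in(r_0/2,r_0)$ such that the integral of $|\nabla v|$ along $\partial B_r(a_*)$ is at most $Cv_*$. This circle meets $D$, because $D$ is connected, contains $a_*$ and has diameter at least $1$. Since $v>0$ in $D$, we have $v\ge-Cv_*$ on the whole circle. By \eqref{defv} and \eqref{blob},
\begin{align*}
-Cv_*\le\fint_{\partial B_r(a_*)}v=v_*+\beta r^2-\int_0^r\frac{\mu(B_s(a_*))}s\,ds\le2v_*-\frac34v_*\log\frac{v_*}{8\rho}.
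\end{align*}
Hence $v_*\lesssim\rho$.

\textbf{Step 4.} For $r\le r_0\lesssim A$ we have $\mu(B_r(a))\le r^2/A\lesssim r$. With Step 2 this gives the second bound in \eqref{thin}. The third follows from the first two and \eqref{kolmogorov}. Taking $r=A$ in it, we find $\fint_{B_A(a)}|\nabla v|\lesssim1$ for $|a|\le2$. As $|\Delta v|\le\frac2A$, the interior gradient estimate gives $|\nabla v(a)|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By \eqref{thin}, $|g|\lesssim1$ in $B_2$, and clearly $|g|\le1$ outside $B_2$. For the original patch of area $\pi$, the speed at $x$ is $\frac1{2R}|g(x/R)|$, and the area contained in $B_r(x_0)$ is $\pi\mu(B_{r/R}(x_0/R))\lesssim r/R$. Since $R^{-2}=A<8\Omega$ by Theorem~\ref{thm:general}, the first two estimates follow. By \eqref{moments}, the second moment of the original patch is $\frac\pi{4\Omega}\big(1-4\int v\,d\mu\big)$, and $0<\int v\,d\mu\lesssim A\lesssim\Omega$.
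\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
The upper bound is already known. If the lower bound fails, there is a sequence of connected solutions with
\begin{align*}
\Omega\to0,\qquad \tfrac18<\beta\le\tfrac14,\qquad A<8\Omega\to0.
\end{align*}
We work with this sequence throughout the subsection and mostly omit its index $n$. Let $J:=\int(1-|z|^2)d\mu\in(0,1)$. By \eqref{moments} we have $(1-4\beta)+4\beta J=4\int v\,d\mu$, and hence
\begin{align}\label{J}
J\le4\int v\,d\mu\lesssim A,\qquad 0\le1-4\beta\lesssim A.
\end{align}
We will eventually contradict the first inequality here. We begin by locating the patch.

\begin{lemma}\label{lem:location}
For large $n$ the following hold.
\begin{itemize}
\item[(i)] $D=B\cap\{v>0\}$, and $v(z)\le\frac12(|z|-1)^2$ for $|z|\ge1$.
\item[(ii)] $D$ does not meet $\overline B_{1/2}$.
\item[(iii)] $z^2H(z)=\frac14+o(1)$, uniformly for $\big||z|-1\big|\le\sqrt A$.
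\end{itemize}
\end{lemma}

\begin{proof}
With $r=|z|$ we have
\begin{align}\label{radial}
-r\partial_rv=\re(zW)=\frac12-2\beta r^2+\int\frac{|z|^2-|w|^2}{2|z-w|^2}d\mu(w).
\end{align}
Thus $\partial_rv<\frac{r^2-1}{2r}\le r-1$ for $r\ge1$. A positive maximum of $v$ over $\overline B\setminus D$ would be attained outside $\overline D$. It cannot be attained in $B$, since $\Delta v>0$ outside $\overline D$, nor on $\partial B$, where $\partial_rv<0$. So $v\le0$ on $\overline B\setminus D$, and (i) follows.

Since $v\le0$ on $\partial B$, the maximum principle gives, for $z\in B$,
\begin{align*}
v(z)\le\frac12\int\log\Big(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\Big)d\mu(w)-\beta(1-|z|^2).
\end{align*}
Split the integral at $|z-w|=s:=A^{1/4}$. By \eqref{thin} and \eqref{J} it is $\lesssim s\log\frac1s+Js^{-2}\to0$, which proves (ii).

For (iii), we use $\int\bar w\,d\mu=0$ and the identity
\begin{align*}
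\frac{\bar z-\bar w}{z-w}+\bar z\bar w=\frac{\bar z(1-|w|^2)-\bar w(1-|z|^2)}{z-w}.
\end{align*}
The same splitting gives $\big|\int\frac{\bar z-\bar w}{z-w}d\mu\big|\lesssim s+(J+\sqrt A)/s\to0$. Since $\beta\to\frac14$, (iii) follows.
\end{proof}

We pass to magnified logarithmic coordinates. From now on $\zeta=x+iy$ with $x,y\in\R$, and
\begin{align*}
\psi_n(\zeta):=\frac1Av(e^{iA\zeta}),\qquad U_n:=\{\zeta:e^{iA\zeta}\in D\}=\{y>0,\ \psi_n>0\},\qquad \varrho:=e^{-2Ay},\qquad Y:=\frac{1-\varrho}{2A}.
\end{align*}
These objects have period $P:=2\pi/A$ in $x$, and we put $U_n^\circ:=U_n\cap\{0<x<P\}$. The measure $\mu$ becomes $\frac A\pi\varrho\,d\zeta$ on $U_n^\circ$, and
\begin{align}\label{eqn}
-\Delta\psi_n=2\varrho\,(1_{U_n}-2\Omega).
\end{align}
On $U_n$ we have $\frac14\le\varrho\le1$ and $\frac y4\le Y\le y$, by Lemma~\ref{lem:location}(ii). Lemma~\ref{lem:thin} gives
\begin{align}\label{boundsn}
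0<\psi_n\lesssim1\ \text{ in }U_n,\qquad |\nabla\psi_n|\lesssim1\ \text{ for }y>-\tfrac{\log2}A,\qquad |U_n\cap B_r(\zeta)|\lesssim r.
\end{align}
The first inequality in \eqref{J} reads
\begin{align}\label{Jn}
\int_{U_n^\circ}(2\psi_n-Y)\varrho\,d\zeta\ge0,\qquad\text{and in particular}\qquad\int_{U_n^\circ}(1+y)\,d\zeta\lesssim\frac1A.
\end{align}

Next we measure how far $U_n$ is from being symmetric about a horizontal line. Let $\mathcal I_n(x)$ be the family of components of the section $\{y:x+iy\in U_n\}$. For an interval $I\subset(0,\infty)$, let $c_I\in(0,\infty]$ be its midpoint and $\chi_I:=\tanh c_I$. We define
\begin{gather*}
K_n(\zeta):=\frac A{2\pi}\,\frac{\sinh Ay}{\cosh Ay-\cos Ax},\\
\Lambda_n(x,x'):=\sum_{I\in\mathcal I_n(x)}\ \sum_{I'\in\mathcal I_n(x')}(\chi_I-\chi_{I'})\int_I\int_{I'}K_n(\zeta-\zeta')\,dy'dy.
\end{gather*}
Note that $K_n(\zeta)\to\frac y{\pi|\zeta|^2}$. The overlap $m(h):=|I\cap(I'+h)|$ is a nonincreasing function of $|h-(c_I-c_{I'})|$, and $K_n$ is odd in $y$. Therefore the term of $\Lambda_n$ indexed by $(I,I')$ equals
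\begin{align}\label{term}
|\chi_I-\chi_{I'}|\int_0^\infty K_n(x-x'+ih)\,|m(h)-m(-h)|\,dh\ \ge0.
\end{align}

\begin{lemma}\label{lem:chords}
We have $\int_0^P\int_0^P\Lambda_n\,dx\,dx'\lesssim\log\frac1A$.
\end{lemma}

\begin{proof}
In the new coordinates, \eqref{radial} becomes
\begin{align*}
-\partial_y\psi_n(\zeta)=\int_{U_n^\circ}K_n(\zeta-\zeta')d\zeta'-\mathcal R(\zeta),\qquad \mathcal R(\zeta):=\frac12-2\beta\varrho+\int_{U_n^\circ}K_n(\zeta-\zeta')(1-\varrho(\zeta'))d\zeta'.
\end{align*}
We have $|K_n(\zeta)|\lesssim|\zeta|^{-1}$ for $|x|\le\frac P2$ and $|y|\le\frac1A$. So periodicity and the last bound in \eqref{boundsn} give $\int_{U_n^\circ}|K_n(\zeta-\zeta')|d\zeta\lesssim\log\frac1A$ for $\zeta'\in U_n$. Using $1-\varrho\le2Ay$, \eqref{J} and \eqref{Jn}, we obtain
\begin{align*}
\int_{U_n^\circ}|\mathcal R|\,d\zeta\lesssim A\log\frac1A\int_{U_n^\circ}(1+y)\,d\zeta\lesssim\log\frac1A.
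\end{align*}
Set $\chi(\zeta):=\chi_I$ for $y\in I\in\mathcal I_n(x)$. Since $\psi_n$ vanishes at both ends of each $I$, we have $\int_{U_n^\circ}\chi\,\partial_y\psi_n\,d\zeta=0$. As $K_n$ is odd,
\begin{align*}
\int_0^P\!\!\int_0^P\Lambda_n=2\int_{U_n^\circ}\int_{U_n^\circ}\chi(\zeta)K_n(\zeta-\zeta')\,d\zeta'd\zeta=2\int_{U_n^\circ}\chi\mathcal R\,d\zeta,
\end{align*}
and the lemma follows.
\end{proof}

The blow-up limit will be ruled out by the next proposition, which we prove at the end of this subsection.

\begin{prop}\label{prop:layer}
Let $t>0$ and let $\ell:\R\to[0,t]$ be measurable. There is no Lipschitz function $\psi$ on $\R^2$, bounded from above, that has all of the following properties, where $U:=\{\psi>0\}$.
\begin{itemize}
\item[(a)] $-\Delta\psi=2\cdot1_U$, and $U=\{|y|<\ell(x)\}$ up to a null set.
\item[(b)] $\big|(\psi_x-i\psi_y)^2+\frac14\big|\le C/\dist(\zeta,U)$ for some constant $C$.
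\item[(c)] If $\psi<0$ on the boundary of a rectangle, then the rectangle does not meet $U$.
\item[(d)] $\int_{U\cap\{0<x<L\}}(2\psi-t)\,d\zeta\ge0$ for every $L>0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\textbf{Step 1.} We choose the base point by a rising sun argument. Let $\eta:=A^{1/3}$ and consider the $P$-periodic function
\begin{align*}
h_n(x):=\int1_{U_n}(2\psi_n-Y+\eta)\varrho\,dy-\frac1\eta\int_0^P\Lambda_n(x,x')\,dx'.
\end{align*}
By \eqref{Jn} and Lemma~\ref{lem:chords}, $\int_0^Ph_n\ge\frac{\pi\eta}A-\frac C\eta\log\frac1A>0$ for large $n$. Hence the primitive of $h_n$ tends to $+\infty$, and it has a last minimum point in $[0,\infty)$. Rotating $D$, we may assume that this point is $0$. Then
\begin{align}\label{sun}
\int_0^Lh_n\,dx>0\qquad\text{for all }L>0.
\end{align}
By \eqref{boundsn} there is a constant $y_0$ such that $2\psi_n-Y+\eta<0$ in $U_n\cap\{y\ge y_0\}$. Since $\Lambda_n\ge0$, \eqref{sun} shows that $U_n$ meets $(0,1)\times(0,y_0)$, and that
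\begin{align}\label{sun2}
\int_0^L\!\!\int_0^P\Lambda_n\,dx'dx\lesssim\eta L,\qquad\int_{U_n\cap\{0<x<L,\ y<y_1\}}(2\psi_n-Y+\eta)\varrho\,d\zeta\ge0\quad\text{for }y_1\ge y_0.
\end{align}

\textbf{Step 2.} We pass to the limit. By Step 1, \eqref{eqn} and \eqref{boundsn}, a subsequence of $\psi_n$ converges in $C^1_{loc}(\R^2)$ to a Lipschitz function $\psi$. By \eqref{boundsn} and Lemma~\ref{lem:location}(i), $\psi$ is bounded above and $U:=\{\psi>0\}\subset\{y>0\}$. Any weak-$*$ limit of $1_{U_n}$ equals $-\frac12\Delta\psi$. It is $1$ in $U$ and $0$ in $\{\psi<0\}$, and it vanishes almost everywhere on $\{\psi=0\}$ because $\psi\in W^{2,2}_{loc}$. Thus $-\Delta\psi=2\cdot1_U$, and $1_{U_n}\to1_U$ in $L^1_{loc}$. Letting $n\to\infty$ and then $y_1\to\infty$ in \eqref{sun2}, we get
\begin{align}\label{limitJ}
\int_{U\cap\{0<x<L\}}(2\psi-y)\,d\zeta\ge0\qquad\text{for all }L>0.
\end{align}
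In particular the section $U^x:=\{y:x+iy\in U\}$ has finite measure for almost every $x>0$.

With $z=e^{iA\zeta}$ we have $(2\partial\psi_n)^2=-z^2W(z)^2$. So \eqref{thin} and Lemma~\ref{lem:location}(iii) yield
\begin{align*}
\fint_{B_r(\zeta)}\big|(2\partial\psi)^2+\tfrac14\big|^{\frac12}\lesssim r^{-\frac12}
\end{align*}
for every disk. If the disk does not meet $U$, then $\partial\psi$ is holomorphic in it and the integrand is subharmonic. This proves (b). It follows that $U$ meets $\{x>0\}$. Otherwise (b) would give $|\psi_y|\ge\frac14$ along a whole vertical line, and $\psi$ would not be bounded above.

To check (c), suppose that $\psi<0$ on the boundary of a rectangle. For large $n$, the image of the rectangle under $e^{iA\zeta}$ is a Jordan domain of diameter $O(A)$ whose boundary does not meet $D$. Since $D$ is connected and $\diam D\ge1$, the rectangle does not meet $U_n$. Hence it does not meet $U$.

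\textbf{Step 3.} We show that $U$ is symmetric. By \eqref{sun2}, after passing to a subsequence, the following hold for almost every $(x,x')\in(0,\infty)\times\R$: $\Lambda_n(x,x')\to0$, the sections of $U_n$ at $x$ and $x'$ converge locally in measure to $U^x$ and $U^{x'}$, and $|U^x|<\infty$. Fix such a pair, with both sections nonempty.

For a rational $y\in U^x$ and large $n$, there is an interval in $\mathcal I_n(x)$ that contains $y$. Along a diagonal subsequence, its endpoints converge in $[0,\infty]$ for every such $y$. The limit interval $I$ contains the component of $U^x$ through $y$, and $|I\setminus U^x|=0$. In particular $I$ is bounded. In the same way we obtain limit intervals $I'$ at $x'$, which a priori may be half-lines. By \eqref{term} and Fatou's lemma, any two limit intervals $I,I'$ satisfy
\begin{align*}
|\chi_I-\chi_{I'}|\int_0^\infty\frac{h\,|m(h)-m(-h)|}{(x-x')^2+h^2}\,dh=0.
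\end{align*}
If $c_I\ne c_{I'}$, then the continuous function $m$ is not even, and this is impossible. So all the limit intervals have the same finite midpoint. It follows that $U^x$ and $U^{x'}$ are, up to null sets, intervals with a common midpoint.

By Fubini's theorem we can fix one $x>0$ with $U^x\ne\emptyset$ for which this applies to almost every $x'$ with $U^{x'}\neq\emptyset$. Hence $U=\{|y-t|<\ell(x)\}$ up to a null set, for some $t>0$. Here $0\le\ell\le t$, because $U\subset\{y>0\}$. By this symmetry, $y$ can be replaced by $t$ in \eqref{limitJ}. Thus $\psi(\cdot+it)$ satisfies (a)--(d), in contradiction with Proposition~\ref{prop:layer}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:layer}}
\begin{proof}
Suppose that $\psi$ exists, and let $M$ be its Lipschitz constant. Note that $\psi\in C^1$ by (a). In this proof constants may depend on $\psi$ and $t$.

\textbf{Step 1.} We show that $\psi$ is even in $y$ and nonincreasing in $|y|$. Since $\psi$ is bounded above, (b) implies that $\nabla\psi\to(0,\mp\frac12)$ as $y\to\pm\infty$, uniformly in $x$. The function $\psi(x,y)-\psi(x,-y)$ is harmonic and Lipschitz, hence affine. Its gradient tends to zero and it vanishes for $y=0$, so it is zero.

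In the upper half-plane, let
\begin{align*}
G(\zeta,\zeta'):=\frac1{2\pi}\log\Big(1+\frac{4yy'}{|\zeta-\zeta'|^2}\Big),\qquad\text{so that}\qquad-\Delta_\zeta G=2\delta_{\zeta'}.
\end{align*}
For any measurable $l:\R\to[0,t]$ we have
\begin{align}\label{Gbound}
\int_\R G(\zeta,x'+il(x'))\,dx'\lesssim\min\{\sqrt{ty},\,t\}.
\end{align}
To see this, use $G\le\frac1{2\pi}\log\big(1+\frac{4ty}{(x-x')^2}\big)$ for $y\le2t$, and $G\lesssim\frac{ty}{(x-x')^2+y^2}$ for $y\ge2t$. The function $-\psi_y$ is bounded and vanishes for $y=0$. By (a), $-\Delta(-\psi_y)$ is twice the image of $dx$ on the graph of $\ell$. By \eqref{Gbound} and uniqueness of bounded solutions,
\begin{align}\label{psiy}
-\psi_y(\zeta)=\int_\R G(\zeta,x'+i\ell(x'))\,dx'\ge0\qquad\text{for }y>0.
\end{align}

\textbf{Step 2.} We show that $\psi(x,0)\ge0$ outside a bounded interval. Let $x_1<x_2$ be two points where $\psi(\cdot,0)<0$. By Step 1, $\psi<0$ on the boundary of $(x_1,x_2)\times(-N,N)$ for large $N$. By (c), $U$ does not meet the strip $\{x_1<x<x_2\}$. At the point $(\frac{x_1+x_2}2,0)$ we have $\psi_y=0$, so (b) gives $\frac14\le2C/(x_2-x_1)$. This proves the claim. In particular $\psi(\cdot,0)$ is bounded.

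Let $\phi(\zeta):=\int_{U\cap\{y'>0\}}G(\zeta,\zeta')\,d\zeta'$. By \eqref{Gbound}, $\phi$ is bounded and vanishes for $y=0$. The function $\psi+\frac y2-\phi$ is harmonic in the upper half-plane, bounded on horizontal strips, and $o(y)$ as $y\to\infty$ uniformly in $x$. Hence it is the Poisson integral of $\psi(\cdot,0)$. By the claim, this integral is at least $-C/(1+x^2)$ for $0\le y\le t$. Since $\psi(x,\ell(x))\le0$ for almost every $x$, we obtain
\begin{align}\label{phibound}
\phi(x+i\ell(x))\le\frac{\ell(x)}2+\frac C{1+x^2}\qquad\text{for almost every }x.
\end{align}

\textbf{Step 3.} Let $b(x):=\max\{\psi(x,0),0\}$. For almost every $x$, either $\ell(x)=0$ and $b(x)=0$, or $\psi(x,\ell(x))=0$ and $b(x)=\psi(x,0)$. In both cases \eqref{psiy} gives
\begin{align*}
b(x)=\int_\R\kappa(x,x')\,dx',\qquad\text{where}\quad\kappa(x,x'):=\int_0^{\ell(x)}G(x+iy,x'+i\ell(x'))\,dy.
\end{align*}
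On the other hand, $\int_\R\kappa(x,x')\,dx=\phi(x'+i\ell(x'))$ by the symmetry of $G$. Since $0\le\kappa\le t\log\big(1+\frac{4t^2}{(x-x')^2}\big)$, the integral of $\kappa$ over $\{x\in(0,L),\ x'\notin(0,L)\}$ is $O(\log L)$ as $L\to\infty$. Therefore \eqref{phibound} yields
\begin{align}\label{bbound}
2\int_0^Lb\,dx\le\int_0^L\ell\,dx+O(\log L).
\end{align}

\textbf{Step 4.} For $0<y<\ell(x)$ we have $\psi\le\min\{b,M(\ell-y)\}$, and $b\le M\ell$. Hence $\int_0^\ell\psi\,dy\le\ell b-\frac{b^2}{2M}\le tb-\frac{b^2}{2M}$. By (d) and \eqref{bbound},
\begin{align}\label{last}
\frac1M\int_0^Lb^2dx\le t\int_0^L(2b-\ell)\,dx\le O(\log L).
\end{align}
The Cauchy--Schwarz inequality gives $\int_0^Lb=o(L)$, and then the first inequality in \eqref{last} gives $\int_0^L\ell=o(L)$.

Finally, fix $N>t$ such that $-\psi_y(\cdot,N)\ge\frac14$. Integrating (a) over $(0,L)\times(0,N)$, we find $2\int_0^L\ell\ge\frac L4-2MN$. This is a contradiction for large $L$.
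\end{proof}

\appendix
\section{Appendix}
\subsection{The Hankel matrix of the Riemann map}
Let $D\subset B$ be a simply-connected domain of area $\pi A$, and let $f(z)=\sum_{n\ge0}a_nz^n$ map $B$ conformally onto $D$. We put $a_n:=0$ for $n<0$, and we identify the Hardy space $H^2$ of the disk with $\ell^2$. Consider the matrices, indexed by $j,k\ge0$,
\begin{align*}
S:=(a_{j-k}),\qquad\Gamma:=(a_{j+k+1}),\qquad\mathcal C:=\Gamma\Gamma^*.
\end{align*}
The operator $S$ is multiplication by $f$, so $\|S\|\le1$. The Hilbert--Schmidt norm of $\Gamma$ satisfies $\|\Gamma\|_2^2=\tr\mathcal C=\sum n|a_n|^2=A$. The formula for $\tr\mathcal C^2$ below is the one in \cite[Proposition 14.1]{Wang}; our computation includes a proof of it.

\begin{lemma}\label{lem:hankel}
We have $S^*S-SS^*=\mathcal C$, and the matrix $S^*\Gamma$ is symmetric. Moreover,
\begin{gather*}
\tr(S\mathcal C)=\frac1\pi\int_Dz,\qquad\|S^*\Gamma\|_2^2=\frac1\pi\int_D|x+\nabla p|^2=\frac1\pi\int_D(|x|^2-2p),\\
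\tr\mathcal C^2=\frac4\pi\int_Dp,\qquad\tr(S\mathcal C^2)=\frac4\pi\int_Dzp.
\end{gather*}
\end{lemma}

\begin{proof}
The sum of $a_{j-m}\bar a_{k-m}$ over $m\in\mathbb Z$ is $(S^*S)_{jk}$. The sum over $m\ge0$ is $(SS^*)_{jk}$, and the sum over $m<0$ is $\mathcal C_{jk}$. Next, $(S^*\Gamma)_{jk}=\sum_{l\ge0}\bar a_la_{l+j+k+1}=c_{j+k+1}$, where $c_n$ are the Fourier coefficients of $|f|^2$ on $\partial B$. This proves the first two assertions.

Let $\mathcal P$ denote the Poisson extension to $B$. The function $|f|^2+2p\circ f$ is bounded and harmonic, and $p\circ f$ tends to $0$ at $\partial B$. Hence this function is $\mathcal P[|f|^2]$. By the conformal invariance of the Dirichlet integral,
\begin{align*}
\|S^*\Gamma\|_2^2=\sum_{n\ge1}n|c_n|^2=\frac1{4\pi}\int_B\big|\nabla\mathcal P[|f|^2]\big|^2=\frac1\pi\int_D|x+\nabla p|^2=\frac1\pi\int_D(|x|^2-2p).
\end{align*}
In the last step we integrated by parts, using $p\in H_0^1(D)$.

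Let $\Gamma_k(z):=\sum_{j\geq0}a_{j+k+1}z^j$ be the columns of $\Gamma$. For $m\ge0$,
\begin{align*}
\fint_{\partial B}\bar z^m\sum_k|\Gamma_k|^2=\sum_{n\ge1}na_{n+m}\bar a_n=\frac1\pi\int_B\bar z^m|f'|^2.
\end{align*}
Thus the integrable function $\sum_k|\Gamma_k|^2$ has the same Fourier coefficients as the integral of the Poisson kernel against $\frac1\pi|f'|^2$. Consequently, for every bounded $h$ on $\partial B$,
\begin{align*}
\fint_{\partial B}h\sum_k|\Gamma_k|^2=\frac1\pi\int_B\mathcal P[h]\,|f'|^2.
\end{align*}
The choice $h=f$ gives the formula for $\tr(S\mathcal C)$. The choice $h=|f|^2$ gives $\|S\Gamma\|_2^2=\frac1\pi\int_D(|x|^2+2p)$. Therefore
\begin{align}\label{torsion}
\tr\mathcal C^2=\tr(\Gamma^*\mathcal C\Gamma)=\|S\Gamma\|_2^2-\|S^*\Gamma\|_2^2=\frac4\pi\int_Dp.
\end{align}

The proof of \eqref{torsion} applies to any bounded simply-connected domain. We use it for the image $D_t$ of $D$ under $z+tz^2$, with $t\in\C$ small, and compare the terms of first order in $t$. The generating function of $\Gamma$ is $\frac{f(z)-f(w)}{z-w}$, so the Hankel matrix of $f+tf^2$ is $\Gamma+t(S\Gamma+(S\Gamma)^T)$. Since $\Gamma^*\Gamma\Gamma^*$ is symmetric, the first-order term on the left of \eqref{torsion} is
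\begin{align*}
4\re\Big(t\,\tr\big((S\Gamma+(S\Gamma)^T)\Gamma^*\Gamma\Gamma^*\big)\Big)=8\re\big(t\,\tr(S\mathcal C^2)\big).
\end{align*}
Let $G_D$ be the Green function of $-\Delta$ in $D$. By conformal invariance, the integral of the torsion function of $D_t$ is
\begin{align*}
2\int_D\int_DG_D(z,w)|1+2tz|^2|1+2tw|^2=\int_Dp+8\re\Big(t\int_Dzp\Big)+O(|t|^2).
\end{align*}
This proves the formula for $\tr(S\mathcal C^2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectral}}
\begin{proof}
The matrix $\Gamma$ is compact and complex symmetric. By the Takagi factorization (see \cite{GP}), there are orthonormal vectors $e_i$ and numbers $s_1\ge s_2\ge\dots>0$ such that $\Gamma=\sum_is_ie_ie_i^T$. Thus $\Gamma\bar e_i=s_ie_i$ and $\mathcal C=\sum_is_i^2e_ie_i^*$. We set
\begin{align*}
\lambda_i:=\frac{s_i^2}A,\qquad z_i:=\langle Se_i,e_i\rangle,\qquad b_{ij}:=\lambda_j|\langle Se_i,e_j\rangle|^2,
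\end{align*}
and extend these by zero if $\Gamma$ has finite rank. Then \eqref{sp1} follows from Lemma~\ref{lem:hankel}.

Since $S^*\Gamma$ is symmetric, the number $s_j\langle S^*e_j,e_i\rangle=\bar e_i^{\,T}S^*\Gamma\bar e_j$ is symmetric in $i$ and $j$. Hence $b_{ij}=b_{ji}$. The symmetry also gives $s_jS^*e_j=\Gamma\bar S\bar e_j$, and this vector lies in the closed span of the $e_i$. So
\begin{align*}
\sum_ib_{ij}=\lambda_j\|S^*e_j\|^2=\lambda_j\big(\|Se_j\|^2-A\lambda_j\big).
\end{align*}
This proves the first inequality in \eqref{sp3}. Summing over $j$ gives $X=\frac1A\|S^*\Gamma\|_2^2$, which is \eqref{sp2}. If $X=0$, then $\nabla p=-x$ in $D$. In that case $|x|$ is constant on $\partial D$, and $D$ is a disk centered at the origin.

Finally, let $b:=\sum_{j\ge2}b_{1j}$, so that $\lambda_1\|S^*e_1\|^2=\lambda_1|z_1|^2+b$. By Bessel's inequality,
\begin{align*}
b\le\lambda_2\big(\|Se_1\|^2-|z_1|^2\big)=\lambda_2\Big(\frac b{\lambda_1}+A\lambda_1\Big),
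\end{align*}
which is the second inequality in \eqref{sp3}.
\end{proof}

\end{document}
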